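\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tn}{\tilde\nu}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A local limit theorem for products of spherical functions]{On the local limit theorem for products of zonal spherical functions and Heckman--Opdam polynomials}
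\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the individual structure constants of zonal polynomials are asymptotically given by the density in Horn's problem for real symmetric matrices, which solves a problem of Coquereaux, McSwiggen and Zuber. The result holds for Heckman--Opdam polynomials of every root system and all positive multiplicities. We also determine exactly when the convergence is uniform across the singular hyperplanes of the density.
\end{abstract}

\maketitle

\section{Introduction}

For large highest weights, the tensor product multiplicities of a compact Lie group are governed by the sum of two random points on coadjoint orbits. This goes back to Heckman \cite{He}. Coquereaux and Zuber \cite{CZ} studied the analogous sum of two real symmetric matrices, and observed numerically that its eigenvalue density follows the rescaled structure constants of zonal polynomials. The problem of establishing this relation is left open in Section 4.4 of \cite{CMZ}. Here we solve it in every rank, for every simply connected irreducible compact symmetric space, and for every Jack parameter.

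Let $\fra$ be a Euclidean space of dimension $r\geq 1$, and write $\alpha(x)$ for the inner product of $\alpha$ and $x$. Let $R\subset\fra$ be an irreducible crystallographic root system of rank $r$, not necessarily reduced. Choose positive roots $R_+$. Denote by $W$ the Weyl group, by $\cC$ the open positive chamber, and by $\sQ$, $\sQ^\vee$, $\sP$ the root, coroot and weight lattices. Put $\sP_+=\sP\cap\overline{\cC}$ and $T=\fra/2\pi\sQ^\vee$. Integrals over $T$ and $\fra$ are taken for the Lebesgue measure of $\fra$.

Fix $W$-invariant multiplicities $k_\alpha>0$, and put
\[
\gamma=\sum_{\alpha\in R_+}k_\alpha,\qquad \rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad \tl=\lambda+\rho,
\]
\[
\delta(x)=\prod_{\alpha\in R_+}\Bigl|2\sin\frac{\alpha(x)}2\Bigr|^{2k_\alpha},\qquad \omega(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k_\alpha}.
\]
The \emph{Heckman--Opdam polynomials} $P_\lambda$, $\lambda\in\sP_+$, form an orthogonal basis of the $W$-invariant functions in $L^2(T,\delta\,dx)$. Here $P_\lambda$ is the sum of $e^{i\mu(x)}$ over $\mu\in W\lambda$, plus a combination of orbit sums that are lower in the dominance order; see \cite{HS}. Put $\varphi_\lambda=P_\lambda/P_\lambda(0)$, and define the \emph{linearization coefficients} by
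\[
\varphi_\lambda\varphi_\mu=\sum_{\nu\in\sP_+}c_{\lambda\mu}^\nu\,\varphi_\nu .
\]
They vanish unless $\lambda+\mu-\nu\in\sQ$.

Let $\mathsf E$ be the Dunkl kernel of $(R,k)$, and let
\[
J(u,x)=\frac1{|W|}\sum_{w\in W}\mathsf E(iu,wx),\qquad u,x\in\fra,
\]
be the Bessel function. It is symmetric in $u$ and $x$, and $J(tu,x)=J(u,tx)$. For a $W$-invariant Schwartz function $f$, put $\hat f(u)=\int_\fra f(x)\overline{J(u,x)}\,\omega(x)\,dx$. By \cite{dJ1}, $\hat f$ is a Schwartz function, and
\be\label{inversion}
f(x)=b^{-2}\int_\fra\hat f(u)J(u,x)\,\omega(u)\,du,\qquad \int_\fra|\hat f|^2\omega=b^2\int_\fra|f|^2\omega,
\ee
where $b=\int_\fra e^{-|x|^2/2}\omega(x)\,dx$.

For $\lambda,\mu\in\cC$, we define the \emph{Horn distribution} $m_{\lambda\mu}$ on $\cC$ by
\be\label{horn}
m_{\lambda\mu}(g)=b^{-2}\int_\fra\hat g(x)J(\lambda,x)J(\mu,x)\,\omega(x)\,dx .
\ee
Here $g\in C_c^\infty(\cC)$ is extended $W$-invariantly to $\fra$. In type $A$ this is the $\beta$-addition of \cite{GM}, with $\beta=2k$.

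Suppose that $X=U/K$ is a simply connected irreducible compact symmetric space, with restricted roots $\Sigma$ of multiplicities $m_\alpha$. Take $R=2\Sigma$ and $k_{2\alpha}=m_\alpha/2$. Then the $\varphi_\lambda$ are the zonal spherical functions of $X$, and $J(u,\cdot)$ is the Fourier transform of the invariant probability measure on the orbit $K\cdot u$ in the tangent space; see \cite{HS} and \cite{dJ2}. So by \eqref{inversion}, $m_{\lambda\mu}$ is the law of the dominant conjugate of $A+B$, where $A$ and $B$ are independent and uniform on $K\cdot\lambda$ and $K\cdot\mu$.

\begin{defi}
A triple $(\lambda,\mu,\nu)\in\cC^3$ is \emph{generic} if
\[
(w_1\lambda+w_2\mu-w_3\nu)(\xi)\neq0
\]
for all $w_1,w_2,w_3\in W$ and all fundamental coweights $\xi$.
\end{defi}

Thus only finitely many hyperplanes are excluded. We can now state the local limit theorem.

\medskip
\noindent\textbf{Theorem A.}\quad
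\emph{There is a continuous function $p$ on the set of generic triples, homogeneous of degree $-r$, such that $p(\lambda,\mu,\cdot)$ is the density of $m_{\lambda\mu}$ wherever it is defined. There is also an $\varepsilon>0$ with the following property. Let $\cK$ be a compact set of generic triples. Then, as $N\to\infty$,}
\be\label{main}
c_{\lambda\mu}^\nu=\vol(\fra/\sQ)\;p(\tl,\tm,\tn)+O(N^{-r-\varepsilon}),
\ee
\emph{uniformly for $\lambda,\mu,\nu\in\sP_+$ with $\lambda+\mu-\nu\in\sQ$ and $(\tl,\tm,\tn)\in N\cK$. In type $A$, every $\varepsilon<1$ is admissible.}
\medskip

The second theorem decides when the excluded hyperplanes can be put back.

\medskip
\noindent\textbf{Theorem B.}\quad
\emph{If $\gamma>r$, then $p$ extends continuously to $\cC^3$, the extension is the density of $m_{\lambda\mu}$ on all of $\cC$, and \eqref{main} holds with some $\varepsilon>0$ for every compact set $\cK\subset\cC^3$. If $\gamma\leq r$, then the rescaled coefficients $N^rc_{\lambda\mu}^\nu$ do not converge locally uniformly on $\cC^3$ to any continuous function.}
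\medskip

For a symmetric space we have $2\gamma=\dim X-r$. So the first case of Theorem B covers every $X$ except
\[
S^2,\quad S^3,\quad \mathrm{SU}(3)/\mathrm{SO}(3),\quad \mathrm{Sp}(2)/\mathrm{U}(2),\quad \mathrm{SU}(4)/\mathrm{SO}(4).
\]

Let us spell out the case of \cite{CZ, CMZ}, which is $R=A_{n-1}$ and $k=1/2$. The $\varphi_\lambda$ are then the zonal polynomials in $n$ variables, normalized to be $1$ at $(1,\dots,1)$, and $\tl_i=\lambda_i+(n+1-2i)/4$. For $|\nu|=|\lambda|+|\mu|$, the main term of \eqref{main} is the joint density at $(\tn_1,\dots,\tn_{n-1})$ of the $n-1$ largest eigenvalues of
\[
\operatorname{diag}(\tl)+O\operatorname{diag}(\tm)\,O^{\mathrm t},\qquad O\in\mathrm O(n)\ \text{Haar distributed}.
\]
The formula holds away from the hyperplanes $\sum_{I_1}\tl_i+\sum_{I_2}\tm_i=\sum_{I_3}\tn_i$, where $0<|I_1|=|I_2|=|I_3|<n$. It holds uniformly across them exactly when $n\geq5$. For Jack polynomials with parameter $1/k$, the threshold is $k>2/n$.

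The closest earlier result in general rank is the limit $\varphi_{N\lambda}(x/N)\to J(\lambda,x)$, due to Clerc \cite{Cl} for symmetric spaces and to Ben Sa\"id--\O rsted \cite{BO} and de Jeu \cite{dJ2} in general. It controls averages of the $c_{\lambda\mu}^\nu$ over $\nu$, but not a single coefficient. For single coefficients, even the nonvanishing is a recognized problem \cite{GH, BG}. To our knowledge, pointwise asymptotics for general triples were available only for characters, where $k=1$, and in rank one, where there are explicit formulas.

We do not treat weights near the walls of $\cC$, nor the behaviour on the excluded hyperplanes when $\gamma\leq r$. We neither use nor prove that $p\geq0$ for multiplicities that do not come from a symmetric space.

Section 2 rewrites the eigenvalue equations as first order systems. Section 3 uses them to bound $\varphi_\lambda$ on the whole torus, and Section 4 finds the asymptotics of the norms. Section 5 shows that a generic triple product integral is concentrated near the vertices of the alcoves. The two theorems are proved in Sections 6 and 7.

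Several of our tools are borrowed. The trigonometric system is the Knizhnik--Zamolodchikov system of Cherednik \cite{Ch} and Matsuo \cite{Mat}. The energy estimates follow de Jeu \cite{dJ1} and Opdam \cite{Op2}. Asymptotic integration of the rational system appears in \cite{RJ}. Bounds of the shape of Proposition \ref{prop-bound} were obtained for spherical functions in \cite{DKV, Ma}. The use of the Cauchy--Binet formula in Section 7 comes from the theory of Brascamp--Lieb inequalities, see \cite{Ba}.

\section{Two first order systems}

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The constant may depend on $R$, $k$, and on the compact sets, cutoff functions and exponents that have been fixed. It never depends on $N$, on the weights, or on the variables $x,s,t$. We always take $N$ sufficiently large.

The Cherednik operators are
\[
T_\xi=-i\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\frac{1-s_\alpha}{1-e^{-i\alpha}}-\rho(\xi),\qquad\xi\in\fra .
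\]
By Section 2 of \cite{Op2}, for each $\lambda\in\sP_+$ there are a trigonometric polynomial $E_\lambda$ on $T$ and a vector $\lambda^\sharp\in\fra$ such that $T_\xi E_\lambda=\lambda^\sharp(\xi)E_\lambda$ and $\sum_wE_\lambda(wx)$ is a nonzero multiple of $P_\lambda(x)$. If $\lambda\in\cC$, then $\lambda^\sharp=\tl$. Since $P_\lambda(0)\neq0$, we may normalize $E_\lambda(0)=1$.

Give $\bbC^W$ its standard Hermitian norm, and put
\[
\Phi_\lambda(x)=\bigl(E_\lambda(w^{-1}x)\bigr)_{w\in W},\qquad \Phi^0_u(x)=\bigl(\mathsf E(iu,w^{-1}x)\bigr)_{w\in W}.
\]
The averages of their coordinates are $\varphi_\lambda(x)$ and $J(u,x)$. Define operators on $\bbC^W$ by
\[
(S_\alpha f)_w=f_{s_\alpha w},\qquad (D_u(\xi)f)_w=(wu)(\xi)f_w,\qquad(\epsilon_\alpha f)_w=\pm f_w,
\]
where the sign is $+$ exactly when $w^{-1}\alpha\in R_+$. The function $|\Phi_\lambda|$ is invariant under $W\ltimes2\pi\sQ^\vee$, and $S_\alpha\Phi_\lambda(x)=\Phi_\lambda(s_\alpha x)$.

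\begin{lemma}
For $\xi\in\fra$ we have
\begin{align}
\partial_\xi\Phi_\lambda&=iD_{\lambda^\sharp}(\xi)\Phi_\lambda+\frac12\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)\Bigl(\cot\frac{\alpha(x)}2\,(S_\alpha-1)+i\epsilon_\alpha S_\alpha\Bigr)\Phi_\lambda,\label{KZ}\\
\partial_\xi\Phi^0_u&=iD_u(\xi)\Phi^0_u+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(x)}(S_\alpha-1)\Phi^0_u.\label{KZ0}
\end{align}
The terms with $\alpha(\xi)=0$ are to be omitted, and the equations hold at every $x$ where the remaining coefficients are finite.
\end{lemma}

\begin{proof}
Since $(1-e^{-i\theta})^{-1}=\frac12-\frac i2\cot\frac\theta2$, the eigenvalue equation at a regular point $y$ reads
\[
\partial_\eta E_\lambda(y)=i\lambda^\sharp(\eta)E_\lambda(y)+\frac12\sum_{\beta\in R_+}k_\beta\beta(\eta)\Bigl(\cot\frac{\beta(y)}2\bigl(E_\lambda(s_\beta y)-E_\lambda(y)\bigr)+iE_\lambda(s_\beta y)\Bigr).
\]
Take $y=w^{-1}x$ and $\eta=w^{-1}\xi$, and let $\alpha$ be the positive root among $\pm w\beta$. This gives the $w$-th coordinate of \eqref{KZ} at regular points, and the general case follows by continuity. The same substitution in the defining equations of $\mathsf E$ gives \eqref{KZ0}.
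\end{proof}

We shall use Gronwall's inequality in the following form. Suppose that $f$ is continuous on $[0,t_1]$ and that $f'=Af+h$ on $(0,t_1]$, where $\operatorname{Re}\langle A(t)z,z\rangle\leq a|z|^2$ for all $z$, with $a\geq0$, and $|h|\leq h_0$. Then
\be\label{gronwall}
|f(t)|\leq e^{at}\bigl(|f(0)|+h_0t\bigr).
\ee
The point is that $iD_u(\xi)$ is skew-adjoint, while $S_\alpha-1$ is self-adjoint and nonpositive. Hence neither $iD_u(\xi)$ nor a nonnegative multiple of $S_\alpha-1$ contributes to $a$.

\begin{lemma}\label{lem-near0}
We have $|\Phi^0_u(x)|\leq|W|^{1/2}$ for all $u,x\in\fra$. If $|\alpha(x)|\leq\pi$ for all $\alpha\in R$, then $|\Phi_\lambda(x)|\lesssim1$ for all $\lambda\in\sP_+$, and
\be\label{MH}
|\varphi_\lambda(x)-J(\tl,x)|\lesssim|x|\qquad\text{for all }\lambda\in\sP_+\cap\cC .
\ee
\end{lemma}

\begin{proof}
By continuity we may take $x$ regular. Put
\[
A_u(t)=iD_u(x)+t^{-1}\sum_{\alpha\in R_+}k_\alpha(S_\alpha-1).
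\]
On the ray $tx$, $0<t\leq1$, equation \eqref{KZ0} becomes $f'=A_uf$. Since $\frac12\cot\frac\theta2-\frac1\theta$ is bounded for $|\theta|\leq\pi$, equation \eqref{KZ} becomes $f'=A_{\lambda^\sharp}f+Bf$ with $\|B\|\lesssim|x|$. Both solutions start at $(1,\dots,1)$. So \eqref{gronwall} gives the first two claims. The difference $f=\Phi_\lambda-\Phi^0_{\lambda^\sharp}$ starts at $0$ and satisfies $f'=A_{\lambda^\sharp}f+B\Phi_\lambda$. A last application of \eqref{gronwall} gives \eqref{MH}.
\end{proof}

\section{A bound on the whole torus}

The closed alcove
\[
\mathcal A=\{x\in\fra\mid0\leq\alpha(x)\leq2\pi\text{ for all }\alpha\in R_+\}
\]
is a simplex, and it is a fundamental domain for $W\ltimes2\pi\sQ^\vee$. By a \emph{vertex} we mean a translate of a vertex of $\mathcal A$ under this group. For a vertex $v$, put
\[
R_v=\{\alpha\in R\mid\alpha(v)\in2\pi\bbZ\},\qquad\gamma_v=\sum_{\alpha\in R_v\cap R_+}k_\alpha .
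\]
The set $R_v$ spans $\fra$. We call $v$ \emph{central} if $R_v=R$. Otherwise $\gamma_v<\gamma$. Put
\[
\Omega_N(x)=\prod_{\alpha\in R_+}\Bigl(1+N\Bigl|\sin\frac{\alpha(x)}2\Bigr|\Bigr)^{k_\alpha}.
\]

Throughout this section, $\cL\subset\cC$ is compact, $\lambda\in\sP_+$ satisfies $\tl\in N\cL$, and $\Phi=\Phi_\lambda$. In particular $\lambda\in\cC$ and $\lambda^\sharp=\tl$.

\begin{prop}\label{prop-bound}
We have $|\Phi(x)|\lesssim\Omega_N(x)^{-1}$ for all $x\in\fra$.
\end{prop}

The proof transports $\Phi$ parallel to the edges of $\mathcal A$. List the vertices of $\mathcal A$ as $v_0,\dots,v_r$, in any order, and let $b_0,\dots,b_r$ be the barycentric coordinates. Fix $j\geq1$ and put $\xi=v_j-v_0$. Consider a segment $x(t)=x(0)+t\xi$, $0\leq t\leq t_1$, in $\mathcal A$ such that
\be\label{segment}
b_j(x(t))=t,\qquad b_0(x(t))\geq\frac{1-t}{r+1}.
\ee
Put
\[
R(\xi)=\{\alpha\in R_+\mid\alpha(\xi)\neq0\},\qquad g(t)=\prod_{\alpha\in R(\xi)}\Bigl(\sin\frac{\alpha(x(t))}2\Bigr)^{k_\alpha}.
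\]
For $\alpha\in R_+$ and $x\in\mathcal A$, we have
\be\label{bary}
\begin{aligned}
\alpha(x)&\geq b_0\,\alpha(v_0)+b_j\,\alpha(v_j),\\
2\pi-\alpha(x)&\geq b_0\bigl(2\pi-\alpha(v_0)\bigr)+b_j\bigl(2\pi-\alpha(v_j)\bigr).
\end{aligned}
\ee
If $\alpha\in R(\xi)$, then $\alpha(v_0)\neq\alpha(v_j)$, so both right hand sides are $\gtrsim\min(b_0,b_j)$. Hence
\be\label{sine}
\sin\frac{\alpha(x(t))}2\gtrsim\tau(t):=\min(t,1-t),\qquad\alpha\in R(\xi).
\ee

\begin{lemma}\label{lem-transport}
There is a constant $L\geq1$, depending only on $R$, $k$ and $\cL$, such that if $L/N\leq t_1\leq1-L/N$, then
\[
g(t_1)\,|\Phi(x(t_1))|\lesssim g(L/N)\,|\Phi(x(L/N))|.
\]
\end{lemma}

\begin{proof}
Put $D=D_{\tl}(\xi)$ and $\Psi(t)=g(t)\Phi(x(t))$. The logarithmic derivative of $g$ cancels the scalar terms of the sum in \eqref{KZ}. Thus $\Psi'=(iD+B)\Psi$, where
\[
B(t)=\frac12\sum_{\alpha\in R(\xi)}k_\alpha\alpha(\xi)\Bigl(\cot\frac{\alpha(x(t))}2+i\epsilon_\alpha\Bigr)S_\alpha .
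\]
By \eqref{sine}, $\|B\|\lesssim\tau^{-1}$ and $\|B'\|\lesssim\tau^{-2}$.

The entry $B_{ww'}$ vanishes unless $w'=s_\alpha w$ with $\alpha\in R(\xi)$. In that case, the diagonal entries of $D$ satisfy
\[
|D_w-D_{w'}|=|(w\tl)(\alpha^\vee)\,\alpha(\xi)|\gtrsim N,
\]
because $\tl\in N\cL$. Let $Y_{ww'}=iB_{ww'}/(D_w-D_{w'})$ in these positions, and let $Y_{ww'}=0$ elsewhere. Then
\[
i[D,Y]=-B,\qquad\|Y\|\lesssim(N\tau)^{-1},\qquad\|Y'\|\lesssim N^{-1}\tau^{-2}.
\]
Choose $L$ so that $\|Y\|\leq1/2$ whenever $\tau\geq L/N$. Writing $\Psi=(1+Y)\Xi$, we find
\[
\Xi'=iD\,\Xi+(1+Y)^{-1}(BY-Y')\,\Xi .
\]
The last coefficient has norm $\lesssim N^{-1}\tau^{-2}$, whose integral over $[L/N,1-L/N]$ is bounded. As $iD$ is skew-adjoint, $|\Xi(t_1)|\lesssim|\Xi(L/N)|$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem-vertex}
For every vertex $v$, we have $|\Phi(v)|\lesssim N^{-(\gamma-\gamma_v)}$.
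\end{lemma}

\begin{proof}
We may assume that $v$ is a nonzero vertex of $\mathcal A$. Take $v_0=0$, $v_j=v$ and $x(t)=tv$. Let $\gamma'$ be the sum of the $k_\alpha$ over the positive roots with $\alpha(v)=0$. Then
\[
g(L/N)\asymp N^{-(\gamma-\gamma')},\qquad g(1-L/N)\asymp N^{-(\gamma_v-\gamma')}.
\]
Lemmas \ref{lem-near0} and \ref{lem-transport} give
\be\label{almost}
|\Phi((1-L/N)v)|\lesssim N^{-(\gamma-\gamma_v)}.
\ee

It remains to pass from this point to $v$. Put $F(u)=\Phi((1-u/N)v)$ for $0\leq u\leq L$. By \eqref{KZ},
\be\label{endpoint}
F'=u^{-1}MF+A(u)F,\qquad M=\sum_{\alpha\in R_+,\ \alpha(v)=2\pi}k_\alpha(S_\alpha-1),\qquad\|A(u)\|\lesssim1 .
\ee
If $\alpha(v)=2\pi$, then $s_\alpha v=v-2\pi\alpha^\vee$ equals $v$ in $T$. Hence $MF(0)=0$. So $f=F-F(0)$ satisfies $f'=(u^{-1}M+A)f+AF(0)$, and \eqref{gronwall} gives $|f(u)|\lesssim u|F(0)|$. Therefore $|F(u_0)|\geq\frac12|F(0)|$ for a small fixed $u_0>0$. On $[u_0,L]$ the coefficients of \eqref{endpoint} are bounded, so $|F(u_0)|\lesssim|F(L)|$. Together with \eqref{almost}, this proves the lemma.
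\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bound}]
We may assume that $x\in\mathcal A$. Number the vertices so that $b_0(x)\geq1/(r+1)$. By Lemma \ref{lem-vertex}, $\Omega_N(v_0)|\Phi(v_0)|\lesssim1$. Go from $v_0$ to $x$ by adding $b_j(x)(v_j-v_0)$ for $j=1,\dots,r$ in turn. On each of these segments $b_0\geq1/(r+1)$, so \eqref{segment} holds and $t_1\leq r/(r+1)$. It suffices to show that $\Omega_N|\Phi|$ grows by at most a bounded factor along each of them.

First let $t\leq L/N$. Here $\Omega_N$ changes by a bounded factor. Let $\alpha\in R(\xi)$. If $\alpha(\xi)>0$, then $\alpha(v_0)<2\pi$, and \eqref{bary} keeps $\alpha(x(t))$ away from $2\pi$. If $\alpha(\xi)<0$, then $\alpha(v_0)>0$, and \eqref{bary} keeps $\alpha(x(t))$ away from $0$. In both cases $\alpha(\xi)\cot(\alpha(x(t))/2)$ is bounded below. By \eqref{KZ} and \eqref{gronwall}, $|\Phi|$ grows by at most a bounded factor.

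Now let $t\geq L/N$. By \eqref{sine}, each factor of $\Omega_N$ with $\alpha\in R(\xi)$ is comparable to $N^{k_\alpha}$ times the corresponding factor of $g$. The other factors of $\Omega_N$ are constant on the segment. So Lemma \ref{lem-transport} completes the proof.
\end{proof}

\begin{cor}\label{cor-J}
For $u\in\cL$ and $x\in\fra$, we have $|J(u,x)|\lesssim\prod_{\alpha\in R_+}(1+|\alpha(x)|)^{-k_\alpha}$.
\end{cor}

\begin{proof}
Choose $\lambda_N\in\sP_+$ with $\lambda_N/N\to u$. By \eqref{MH}, $\varphi_{\lambda_N}(x/N)\to J(u,x)$. Apply Proposition \ref{prop-bound} with a compact neighbourhood of $\cL$ in $\cC$, and let $N\to\infty$.
\end{proof}

\section{The norms}

Put $d(\nu)=\bigl(\int_T|\varphi_\nu|^2\delta\bigr)^{-1}$, so that
\be\label{triple}
c_{\lambda\mu}^\nu=d(\nu)\int_T\varphi_\lambda\varphi_\mu\overline{\varphi_\nu}\,\delta .
\ee
Write $\ell_\alpha=\tn(\alpha^\vee)$. Put $h_\alpha=\frac12k_{\alpha/2}$ if $\alpha/2\in R$, and $h_\alpha=0$ otherwise. Opdam's evaluation and norm formulas (\cite{Op1}, see also Chapter 3 of Part I of \cite{HS}) say that
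\begin{align}
P_\nu(0)&=C_1\prod_{\alpha\in R_+}\frac{\Gamma(\ell_\alpha+h_\alpha+k_\alpha)}{\Gamma(\ell_\alpha+h_\alpha)},\label{evaluation}\\
d(\nu)&=C_2\prod_{\alpha\in R_+}\frac{\Gamma(\ell_\alpha+h_\alpha+k_\alpha)\,\Gamma(\ell_\alpha-h_\alpha+1)}{\Gamma(\ell_\alpha+h_\alpha)\,\Gamma(\ell_\alpha-h_\alpha-k_\alpha+1)},\notag
\end{align}
with positive constants $C_1$ and $C_2$ that do not depend on $\nu$.

\begin{lemma}\label{lem-norm}
If $\cL\subset\cC$ is compact and $\tn\in N\cL$, then
\[
d(\nu)=|W|\,b^{-2}\vol(\fra/\sP)\,\omega(\tn)\bigl(1+O(N^{-1})\bigr).
\]
\end{lemma}

\begin{proof}
Stirling's formula gives $d(\nu)=C\,\omega(\tn)(1+O(N^{-1}))$ for some constant $C>0$. It also gives $d(\nu)\lesssim(1+|\nu|)^{2\gamma}$ on all of $\sP_+$. We have to find $C$.

Take a nonzero $W$-invariant $f\in C_c^\infty(\fra)$, and regard $f_N(x)=f(Nx)$ as a function on $T$. Put
\[
a_N(\nu)=N^{r+2\gamma}\int_Tf_N\,\overline{\varphi_\nu}\,\delta .
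\]
By \eqref{MH}, $a_N(\nu)\to\hat f(u)$ when $\nu/N\to u\in\cC$. The operator
\[
\Delta_k=\Delta+\sum_{\alpha\in R_+}k_\alpha\cot\frac{\alpha(x)}2\,\partial_\alpha
\]
is symmetric for $\delta\,dx$, and $\Delta_k\varphi_\nu=-(|\tn|^2-|\rho|^2)\varphi_\nu$. For a smooth $W$-invariant function $F$, the quotient $\partial_\alpha F/\alpha(x)$ is smooth. So rescaling shows that $|\Delta_k^jf_N|\lesssim N^{2j}$. With Lemma \ref{lem-near0}, this gives $|a_N(\nu)|\lesssim(1+|\nu|/N)^{-2j}$ for every $j$.

Parseval's identity reads
\[
N^{r+2\gamma}\int_T|f_N|^2\delta=N^{-r}\sum_{\nu\in\sP_+}N^{-2\gamma}d(\nu)\,|a_N(\nu)|^2 .
\]
By dominated convergence, its limit is
\[
\int_\fra|f|^2\omega=\frac C{\vol(\fra/\sP)}\int_\cC|\hat f|^2\omega .
\]
Comparing with \eqref{inversion}, we get $C=|W|\,b^{-2}\vol(\fra/\sP)$.
\end{proof}

\section{Oscillatory integrals}

For a vertex $v$, let $U_v$ be its open star. It consists of the points $x$ such that $\alpha(x)-2\pi n$ is nonzero and has the sign of $\alpha(v)-2\pi n$, whenever $\alpha\in R$, $n\in\bbZ$ and $\alpha(v)\neq2\pi n$. The sets $U_v$ are open and bounded, they cover $\fra$, and $v$ is the only vertex in $U_v$. On a compact subset of $U_v$ we have
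\be\label{star}
\Bigl|\sin\frac{\alpha(x)}2\Bigr|\asymp\begin{cases}|\alpha(x-v)|,&\text{if }\alpha\in R_v;\\1,&\text{if }\alpha\notin R_v.\end{cases}
\ee

Fix a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Put $\chi_s(x)=\chi(x/s)$. We abbreviate
\[
F_{\lambda\mu\nu}=\varphi_\lambda\varphi_\mu\overline{\varphi_\nu}\,\delta,\qquad F^0_{\lambda\mu\nu}=J(\lambda,\cdot)J(\mu,\cdot)\overline{J(\nu,\cdot)}\,\omega .
\]

\begin{lemma}\label{lem-osc}
Let $\cK$ be a compact set of generic triples, let $M\geq0$ be an integer, and let $0<s\leq s'\leq2s$.
\begin{itemize}
\item[(a)] Let $v$ be a vertex and $\psi\in C_c^\infty(U_v)$. If $\lambda,\mu,\nu\in\sP_+$ and $(\tl,\tm,\tn)\in N\cK$, then
\[
\Bigl|\int_\fra\psi(x)\,(\chi_{s'}-\chi_s)(x-v)\,F_{\lambda\mu\nu}(x)\,dx\Bigr|\lesssim N^{-3(\gamma-\gamma_v)}\,s^{r+2\gamma_v}(Ns)^{-M}.
\]
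\item[(b)] If $(\lambda,\mu,\nu)\in N\cK$, then
\[
\Bigl|\int_\fra(\chi_{s'}-\chi_s)\,F^0_{\lambda\mu\nu}\Bigr|\lesssim s^{r+2\gamma}(Ns)^{-M}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $s\lesssim1$, since otherwise the integrand vanishes. Put $y=x-v$. The hyperplanes $\alpha^\perp$, $\alpha\in R_v$, cut $\fra$ into pointed polyhedral cones. Let $\mathcal E$ be the finite set of unit vectors along their edges. Each $\xi\in\mathcal E$ spans an intersection of root hyperplanes of $R$, so it is $W$-conjugate to a multiple of a fundamental coweight.

For $\xi\in\mathcal E$, let $V_\xi$ be the open cone of all $y$ such that $\alpha(y)\neq0$ for every $\alpha\in R_v$ with $\alpha(\xi)\neq0$. A nonzero $y$ lies in the relative interior of a face of the arrangement, and it belongs to $V_\xi$ for each edge $\xi$ of that face. So there is a smooth partition of unity $\{\theta_\xi\}$ on $\fra\setminus\{0\}$, homogeneous of degree $0$ and subordinate to $\{V_\xi\}$. It suffices to bound the integral with one $\theta_\xi(y)$ inserted.

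Put $\Theta=\Phi_\lambda\otimes\Phi_\mu\otimes\overline{\Phi_\nu}$, and let $e$ be the row vector that averages its coordinates. The integral to be bounded is $\int a\,\Theta$, where
\[
a(x)=\psi(x)\,(\chi_{s'}-\chi_s)(y)\,\theta_\xi(y)\,\delta(x)\,e .
\]
On the support of $a$ we have $|y|\asymp s$. Moreover $|\alpha(y)|\asymp s$ there for every $\alpha\in R_v$ with $\alpha(\xi)\neq0$. The factors of $\delta$ with $\alpha(\xi)=0$ are constant in the direction $\xi$. So by \eqref{star}, $a$ is smooth along the lines parallel to $\xi$, and
\[
|\partial_\xi^ja|\lesssim s^{2\gamma_v-j},\qquad j\geq0 .
\]

By \eqref{KZ} and \eqref{star}, near the support of $a$ we have
\[
\partial_\xi\Theta=\bigl(iD+A(x)\bigr)\Theta,\qquad\|\partial_\xi^jA\|\lesssim s^{-1-j}.
\]
Here $D$ is the constant diagonal matrix with entries $(w_1\tl+w_2\tm-w_3\tn)(\xi)$. Since $\cK$ is a compact set of generic triples, $\|D^{-1}\|\lesssim N^{-1}$. Write $\Theta=(iD)^{-1}(\partial_\xi-A)\Theta$ and integrate by parts along $\xi$. This gives
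\[
\int a\,\Theta=\int a_1\Theta,\qquad a_1=-(\partial_\xi a)(iD)^{-1}-a\,(iD)^{-1}A .
\]
The new amplitude is supported in the support of $a$, and $|\partial_\xi^ja_1|\lesssim s^{2\gamma_v-j}(Ns)^{-1}$. Repeat this step $M$ times.

The support has volume $\lesssim s^r$. On it, $|\Theta|\lesssim N^{-3(\gamma-\gamma_v)}$ by Proposition \ref{prop-bound} and \eqref{star}. This proves (a).

(b) Run the same argument with $v=0$, without $\psi$, with $\omega$ in place of $\delta$, and with \eqref{KZ0} in place of \eqref{KZ}. The coefficients of \eqref{KZ0} are homogeneous of degree $-1$, so the derivative bounds hold for every $s>0$. The bound $|\Theta|\lesssim1$ comes from Lemma \ref{lem-near0}.
\end{proof}

Take $M>r+2\gamma$ in part (b) and sum over dyadic ranges. It follows that the limit
\be\label{I}
I(\lambda,\mu,\nu)=\lim_{s\to\infty}\int_\fra\chi_sF^0_{\lambda\mu\nu}
\ee
exists locally uniformly on the set of generic triples. Hence $I$ is continuous there. It is homogeneous of degree $-r-2\gamma$, and
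\be\label{tail0}
\Bigl|I(\lambda,\mu,\nu)-\int_\fra\chi_sF^0_{\lambda\mu\nu}\Bigr|\lesssim s^{r+2\gamma}(Ns)^{-M},\qquad(\lambda,\mu,\nu)\in N\cK .
\ee

\section{Proof of Theorem A}

Define
\be\label{p}
p(\lambda,\mu,\nu)=|W|\,b^{-2}\,\omega(\nu)\,I(\lambda,\mu,\nu).
\ee
This function is continuous and homogeneous of degree $-r$. Fix $\lambda,\mu\in\cC$. Let $g\in C_c^\infty(\cC)$ be supported in the set of $\nu$ for which $(\lambda,\mu,\nu)$ is generic. Insert $\chi_s$ in \eqref{horn} and use Fubini's theorem. We obtain
\be\label{density}
m_{\lambda\mu}(g)=\lim_{s\to\infty}|W|\,b^{-2}\int_\cC g(\nu)\,\omega(\nu)\Bigl(\int_\fra\chi_sF^0_{\lambda\mu\nu}\Bigr)d\nu=\int_\cC g(\nu)\,p(\lambda,\mu,\nu)\,d\nu .
\ee
So $p$ is the density of the Horn distribution.

Now let $\lambda,\mu,\nu$ be as in \eqref{main}. Choose a $2\pi\sQ^\vee$-periodic partition of unity $\{\psi_v\}$ on $\fra$ with $\psi_v\in C_c^\infty(U_v)$. Then $\psi_v=1$ near $v$, and
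\[
\int_TF_{\lambda\mu\nu}=\sum_v\int_\fra\psi_vF_{\lambda\mu\nu},
\]
where $v$ runs over the finitely many vertices modulo $2\pi\sQ^\vee$.

Suppose first that $v$ is not central. By Proposition \ref{prop-bound} and \eqref{star}, the part of the integral cut out by $\chi_{1/N}(x-v)$ is $\lesssim N^{-3(\gamma-\gamma_v)}N^{-r-2\gamma_v}$. The remainder obeys the same bound, by Lemma \ref{lem-osc} (a) summed over $s=2^j/N$, $j\geq0$. Thus
\be\label{noncentral}
\Bigl|\int_\fra\psi_vF_{\lambda\mu\nu}\Bigr|\lesssim N^{-r-2\gamma-(\gamma-\gamma_v)}.
\ee

Suppose next that $v$ is central. All exponents of $\varphi_\lambda$ lie in $\lambda+\sQ$, so $\varphi_\lambda(x+v)=e^{i\lambda(v)}\varphi_\lambda(x)$. Since $\lambda+\mu-\nu\in\sQ$, the function $F_{\lambda\mu\nu}$ is invariant under translation by $v$. Fix a small $\eta>0$ and put $s=N^{\eta-1}$. For $M>r+2\gamma$, Lemma \ref{lem-osc} (a) gives
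\[
\int_\fra\psi_vF_{\lambda\mu\nu}=\int_\fra\chi_sF_{\lambda\mu\nu}+O\bigl(s^{r+2\gamma}(Ns)^{-M}\bigr).
\]
Near $0$ we have $\delta(x)=\omega(x)(1+O(|x|^2))$. So Lemma \ref{lem-near0} gives
\be\label{compare}
\int_\fra\chi_sF_{\lambda\mu\nu}=\int_\fra\chi_sF^0_{\tl\tm\tn}+O(s^{r+2\gamma+1}).
\ee
Combine these two formulas with \eqref{tail0}, and take $M\geq1/\eta$. We get
\be\label{central}
\int_\fra\psi_vF_{\lambda\mu\nu}=I(\tl,\tm,\tn)+O\bigl(N^{-r-2\gamma-1+\eta(r+2\gamma+1)}\bigr).
\ee

The central vertices form $2\pi$ times the lattice dual to $\sQ$. So there are $[\sP:\sQ]$ of them modulo $2\pi\sQ^\vee$. Let $\varepsilon>0$ be smaller than $1$, and smaller than $\gamma-\gamma_v$ for every noncentral vertex $v$. In type $A$ all vertices are central, so only the first condition is present. For $\eta$ small enough, \eqref{noncentral} and \eqref{central} yield
\be\label{final}
\int_TF_{\lambda\mu\nu}=[\sP:\sQ]\,I(\tl,\tm,\tn)+O(N^{-r-2\gamma-\varepsilon}).
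\ee
Finally, $[\sP:\sQ]\vol(\fra/\sP)=\vol(\fra/\sQ)$ and $|I(\tl,\tm,\tn)|\lesssim N^{-r-2\gamma}$. So \eqref{triple}, Lemma \ref{lem-norm}, \eqref{p} and \eqref{final} give \eqref{main}. Theorem A is proved.

\section{Proof of Theorem B}

On the excluded hyperplanes the integrand need not oscillate, and we use absolute convergence instead. Let $Z\subset T$ be the finite set of central vertices. Put $\Omega^0_N(x)=\prod_{\alpha\in R_+}(1+N|\alpha(x)|)^{k_\alpha}$.

\begin{lemma}\label{lem-holder}
Assume that $\gamma>r$. There is a $\sigma>0$ such that for all $s>0$,
\[
\int_{\{x\in T\,:\,\dist(x,Z)\geq s\}}\frac{dx}{\Omega_N(x)}\lesssim N^{-r}(Ns)^{-\sigma},\qquad\int_{\{x\in\fra\,:\,|x|\geq s\}}\frac{dx}{\Omega^0_N(x)}\lesssim N^{-r}(Ns)^{-\sigma}.
\]
\end{lemma}

\begin{proof}
For $\alpha\in R_+$, put $u_\alpha=(rk_\alpha/\gamma)^{1/2}\alpha/|\alpha|$. The symmetric operator $\sum_\alpha u_\alpha\otimes u_\alpha$ commutes with $W$ and has trace $r$. As $W$ acts irreducibly, it is the identity.

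For a basis $B\subset R_+$ of $\fra$, put $q_B=\det(u_\alpha:\alpha\in B)^2$. The Cauchy--Binet formula gives $\sum_Bq_B=1$, and also
\[
\sum_{B\not\ni\alpha}q_B=\det(1-u_\alpha\otimes u_\alpha)=1-|u_\alpha|^2 .
\]
Hence $\sum_{B\ni\alpha}q_B=rk_\alpha/\gamma$.

Choose $\kappa$ with $1<\kappa<\gamma/r$, and put $\vartheta=\kappa r/\gamma<1$. Then
\[
\Omega_N(x)^{-\vartheta}=\prod_B\Bigl(\prod_{\alpha\in B}\Bigl(1+N\Bigl|\sin\frac{\alpha(x)}2\Bigr|\Bigr)^{-\kappa}\Bigr)^{q_B}.
\]
For each $B$, the map $x\mapsto(\alpha(x))_{\alpha\in B}$ is a finite covering of $(\mathbb R/2\pi\bbZ)^r$ by $T$. Since $\kappa>1$, the inner product over $\alpha\in B$ has integral $\lesssim N^{-r}$. By H\"older's inequality, $\int_T\Omega_N^{-\vartheta}\lesssim N^{-r}$.

On the other hand, $\max_\alpha|\sin(\alpha(x)/2)|\gtrsim\dist(x,Z)$. So if $\dist(x,Z)\geq s$, then $\Omega_N(x)^{1-\vartheta}\gtrsim(Ns)^\sigma$, where $\sigma=(1-\vartheta)\min_\alpha k_\alpha$. This proves the first estimate. For the second, repeat the argument on $\fra$, with $|\alpha(x)|$ in place of $|\sin(\alpha(x)/2)|$.
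\end{proof}

Assume that $\gamma>r$, and let $\cK\subset\cC^3$ be compact. We have $\delta\lesssim N^{-2\gamma}\Omega_N^2$ and $\omega\leq N^{-2\gamma}(\Omega_N^0)^2$. So for $(\tl,\tm,\tn)\in N\cK$, Proposition \ref{prop-bound} and Corollary \ref{cor-J} give
\be\label{dominate}
|F_{\lambda\mu\nu}|\lesssim N^{-2\gamma}\,\Omega_N^{-1},\qquad|F^0_{\tl\tm\tn}|\lesssim N^{-2\gamma}\,(\Omega^0_N)^{-1}.
\ee
The second bound holds for all real triples in $N\cK$. By Lemma \ref{lem-holder}, the limit \eqref{I} therefore exists locally uniformly on $\cC^3$. So \eqref{p} extends $p$ continuously to $\cC^3$, and \eqref{density} holds for every $g\in C_c^\infty(\cC)$.

Let $\lambda+\mu-\nu\in\sQ$, and take $s=N^{\eta-1}$ again. Recall that $F_{\lambda\mu\nu}$ is invariant under translation by $Z$. By \eqref{dominate} and Lemma \ref{lem-holder},
\begin{align*}
\int_TF_{\lambda\mu\nu}&=[\sP:\sQ]\int_\fra\chi_sF_{\lambda\mu\nu}+O(N^{-r-2\gamma-\eta\sigma}),\\
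I(\tl,\tm,\tn)&=\int_\fra\chi_sF^0_{\tl\tm\tn}+O(N^{-r-2\gamma-\eta\sigma}).
\end{align*}
The comparison \eqref{compare} did not use genericity. For $\eta=1/(2r+4\gamma+2)$, we thus obtain \eqref{final} with $\varepsilon=\min(\eta\sigma,1/2)$. Formula \eqref{main} follows as in Section 6.

Now assume that $\gamma\leq r$. Fix $\lambda,\mu\in\sP_+\cap\cC$ and $\alpha\in R_+$, and let $N$ be a large integer. The product $P_{N\lambda}P_{N\mu}$ is $P_{N(\lambda+\mu)}$ plus lower terms. So by \eqref{evaluation},
\[
c_{N\lambda,N\mu}^{N(\lambda+\mu)}=\frac{P_{N(\lambda+\mu)}(0)}{P_{N\lambda}(0)P_{N\mu}(0)}\asymp N^{-\gamma},\qquad c_{N\lambda,N\mu}^{N(\lambda+\mu)+\alpha}=0 .
\]
Both triples satisfy the congruence modulo $\sQ$. After division by $N$, both tend to the point $(\lambda,\mu,\lambda+\mu)$ of $\cC^3$. Yet $N^r$ times the first coefficient is bounded away from $0$, while the second vanishes. So no continuous locally uniform limit exists. Theorem B is proved.

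\end{document}
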